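\documentclass[a4paper, oneside, 10pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm}

\title{\textbf{A short proof of the monotonicity of maximal equicontinuous
    factors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\epsilon=\varepsilon
\let\phi=\varphi
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hauser and J\"ager that, for a flow on
a locally connected compact Hausdorff space, the map onto the maximal
equicontinuous factor has connected fibres. It rests on one observation: the
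Mazurkiewicz distance of a continuous invariant pseudometric is again continuous
and invariant. The argument also covers arbitrary semigroup actions. In
addition, we include a direct derivation of their classification of minimal
maximal equicontinuous factors of homeomorphisms of the two-torus.
\end{abstract}

\section{Introduction}

Among the equicontinuous factors of a flow on a compact Hausdorff space there is
a largest one, the maximal equicontinuous factor (MEF)
\cite{EllisGottschalk,Auslander}. It records the part of the dynamics that can
be described by isometries, and many flows are studied by first determining the
MEF and then the fibres above it. For the second step it is useful to know that
the factor map is \emph{monotone}, which means that all its fibres are
connected. The classical instance is Poincar\'e's semiconjugacy from a circle
homeomorphism without periodic points to a rotation, whose fibres are points or
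arcs. Hauser and J\"ager \cite[Theorem 2.12]{HauserJaeger} discovered that local
connectedness of the phase space alone accounts for this behaviour.

\begin{theoremA}
  Let $X$ be a locally connected compact Hausdorff space with a continuous
  action of a topological group $T$. Then every fibre of the factor map from
  $(X,T)$ onto its MEF is connected.
\end{theoremA}

We know of two earlier approaches. The original one shows that the regionally
proximal relation has connected sections, by following connectedness through
unions, closures and decreasing intersections of relations. It then uses two
further theorems: this relation generates the equicontinuous structure relation,
and splitting the classes of a closed equivalence relation into their components
gives a closed relation. Daghar \cite{Daghar} adapted this scheme to surjective
maps of locally connected metric continua. The second approach is due to Edeko
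\cite{Edeko}. He decomposes continuous functions on a locally connected compact
space into irreducible parts, characterises monotone quotients as those whose
function algebra contains the irreducible parts of its members, and shows that
taking irreducible parts preserves equicontinuity.\medskip

The proof below works with invariant pseudometrics. Given such a pseudometric,
we measure the distance of two points anew, by the diameters of the connected
sets that contain both. The result is an invariant pseudometric, which is
continuous by local connectedness and hence vanishes on the fibres of the MEF.
So any two points of a fibre lie in connected sets that stay arbitrarily close
to the fibre, and the fibre is connected. Besides the definition of the MEF, we
only use the normality of compact Hausdorff spaces and Urysohn's lemma. In
particular, we need neither the regionally proximal relation nor the
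decomposition theory of spaces or of functions, and not even the theorem on
decreasing intersections of continua, which enters both \cite{HauserJaeger} and
\cite{Edeko}.

The ingredients are not new. For metrics, the modified distance is due to
Mazurkiewicz (see \cite[Section 3]{BBS} for its history), and the description of
the MEF by invariant pseudometrics is folklore. The plan of producing new
equicontinuous objects from old ones and then invoking maximality is also that
of \cite{Edeko}, which is the closest earlier work. Our contribution is the
observation that Mazurkiewicz's construction carries out this plan in a single
step.\medskip

In \cite{HauserJaeger}, Theorem A is combined with the theorems of Moore and
Brouwer to obtain the following result on toral flows.

\begin{theoremB}
  Let $f$ be a homeomorphism of $\T^2$ with minimal MEF. Then, up to conjugacy,
  the MEF is an irrational translation of $\T^2$, an irrational rotation of the
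  circle, or the flow on one point.
\end{theoremB}

For completeness, Section~\ref{sec:torus} contains a short proof of this
statement too. It uses a classical argument on eigenfunctions and is independent
of Theorem A.

\section{Monotonicity of the map onto the maximal equicontinuous factor}

\subsection{Notions and preliminaries}

By a \emph{flow} $(X,T)$ we mean a jointly continuous action $(t,x)\mapsto tx$
of a topological group $T$ on a compact Hausdorff space $X$. A \emph{factor map}
is a continuous equivariant surjection between flows. A flow $(Y,T)$ is
\emph{equicontinuous} if, for every neighbourhood $\alpha$ of the diagonal in
$Y\times Y$, each $y\in Y$ has a neighbourhood $N$ such that $(ty,ty')\in\alpha$
for all $y'\in N$ and $t\in T$. The \emph{MEF} of $(X,T)$ is an equicontinuous
flow $(Y,T)$ with a factor map $\pi\colon X\to Y$ such that every factor map
from $(X,T)$ onto an equicontinuous flow is constant on the fibres of $\pi$.

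A pseudometric $d$ on $X$ is \emph{invariant} if $d(tx,ty)=d(x,y)$ for all
$x,y\in X$ and $t\in T$. By the triangle inequality, $d$ is continuous on
$X\times X$ as soon as $\lim_{y\to x}d(x,y)=0$ for each $x\in X$. We write
$\diam_d C:=\sup\{d(x,y);\, x,y\in C\}$. The following standard facts hold for
every flow.

\begin{lemma}\label{lem:mef}
  Let $\pi\colon X\to Y$ be the factor map from a flow $(X,T)$ onto its MEF.
  \begin{itemize}
  \item[(i)] If $d$ is a continuous invariant pseudometric on $X$ and
    $\pi(x)=\pi(y)$, then $d(x,y)=0$.
  \item[(ii)] If $x\in X$ and $W$ is an open set containing $\pi^{-1}(\pi(x))$,
    then there is a continuous invariant pseudometric $d$ on $X$ with
    $d(x,z)\geq 1$ for all $z\in X\setminus W$.
  \end{itemize}
\end{lemma}

\begin{proof}
  For (i), let $X_d$ be the metric space obtained by identifying points at
  $d$-distance zero. The projection $X\to X_d$ is continuous, so $X_d$ is
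  compact. The action descends to an action by isometries on $X_d$, which is
  jointly continuous because $d(su,tv)\leq d(u,v)+d(sv,tv)$ for $s,t\in T$ and
  $u,v\in X$. Thus $X_d$ is an equicontinuous factor, and the projection is
  constant on the fibres of $\pi$.

  For (ii), note that the compact set $\pi(X\setminus W)$ does not contain
  $\pi(x)$. Urysohn's lemma gives a continuous $\phi\colon Y\to[0,1]$ that
  equals $1$ on this set and $0$ at $\pi(x)$. Then
  \[
    d(u,v):=\sup_{t\in T}\,\bigl|\phi(t\pi(u))-\phi(t\pi(v))\bigr|
  \]
  is an invariant pseudometric. Equicontinuity of $(Y,T)$, applied to the sets
  $\alpha=\{(p,q);\, |\phi(p)-\phi(q)|<\epsilon\}$, shows that $d$ is
  continuous. Taking $t$ to be the identity gives $d(x,z)\geq1$ for
  $z\notin W$.
\end{proof}

\subsection{Monotonicity via the Mazurkiewicz distance}

For a pseudometric $d$ on $X$, define its \emph{Mazurkiewicz distance},
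truncated at $1$, by
\[
  d^*(x,y):=\inf\bigl(\{1\}\cup
  \{\diam_d C;\, C\subseteq X \text{ connected and } x,y\in C\}\bigr).
\]

\begin{lemma}\label{lem:maz}
  Let $(X,T)$ be a flow on a locally connected space. If $d$ is a continuous
  invariant pseudometric on $X$, then so is $d^*$.
\end{lemma}

\begin{proof}
  Clearly $d^*$ is symmetric and vanishes on the diagonal. If two connected sets
  $C,C'$ meet, then $C\cup C'$ is connected and
  $\diam_d(C\cup C')\leq\diam_d C+\diam_d C'$. This gives the triangle
  inequality. Each $t\in T$ permutes the connected subsets of $X$ and preserves
  their $d$-diameters, so $d^*$ is invariant. Finally, for $x\in X$ and
  $\epsilon>0$ the open set $\{y;\, d(x,y)<\epsilon\}$ contains a connected
  neighbourhood $N$ of $x$, and $d^*(x,y)\leq\diam_d N\leq2\epsilon$ for all
  $y\in N$. Hence $d^*$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem A]
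  Assume that some fibre $F$ is disconnected. As $F$ is closed and $X$ is
  normal, there are disjoint open sets $U,V\subseteq X$ with
  $F\subseteq U\cup V$, and points $x\in F\cap U$ and $y\in F\cap V$. Choose $d$
  as in Lemma~\ref{lem:mef}(ii) for $x$ and $W:=U\cup V$. Every connected set
  that contains $x$ and $y$ also contains a point outside $U\cup V$, and so has
  $d$-diameter at least $1$. Thus $d^*(x,y)=1$. But Lemma~\ref{lem:maz} and
  Lemma~\ref{lem:mef}(i) give $d^*(x,y)=0$, a contradiction.
\end{proof}

\begin{remark}
  Theorem A holds for every jointly continuous action of a topological
  \emph{semigroup} $T$, with the same definitions. To see this, adjoin an
  isolated identity element to $T$, which does not change the equicontinuous
  factors, and replace invariance by the condition $d(tx,ty)\leq d(x,y)$
  throughout. In Lemma~\ref{lem:mef}(i), the action on $X_d$ is then by
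  $1$-Lipschitz maps and is still equicontinuous. The pseudometric in
  Lemma~\ref{lem:mef}(ii) satisfies the new condition since $Ts\subseteq T$ for
  $s\in T$. In Lemma~\ref{lem:maz}, the condition passes to $d^*$ because $tC$
  is connected whenever $C$ is, and $\diam_d tC\leq\diam_d C$. Nothing else
  changes. This includes the versions for semigroups of monotone maps in
  \cite{Edeko} and for surjective maps of metric continua in \cite{Daghar}.
\end{remark}

\section{On equicontinuous factors of homeomorphisms of the torus}
\label{sec:torus}

Write $\T^k=\R^k/\Z^k$ and $\T=\T^1$, so that $\T^0$ is a point. For $k\geq1$,
the irrational translations of $\T^k$ are exactly the minimal ones. Theorem B is
therefore the case $n=2$ of the following statement.

\begin{theorem}\label{thm:torus}
  Let $f$ be a homeomorphism of $\T^n$ with minimal MEF. Then the MEF is
  conjugate to a minimal translation of $\T^k$ for some $0\leq k\leq n$.
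\end{theorem}

This extension to all dimensions is due to Edeko \cite{Edeko}, who deduces it
from monotonicity. We use instead that continuous eigenfunctions are
distinguished by their homotopy classes. This idea goes back at least to
Schwartzman \cite{Schwartzman}; see also \cite{BKS} for tiling spaces.

\subsection{Notions and preliminaries}

For a compact Hausdorff abelian group $G$, let $\widehat G$ be the group of
continuous homomorphisms $G\to\T$. We need three textbook facts.
\begin{itemize}
\item[(a)] A minimal equicontinuous $\Z$-flow is conjugate to a translation
  $g\mapsto g+a$ of a compact Hausdorff abelian group $G$ in which $\Z a$ is
  dense \cite[Chapter 3]{Auslander}.
\item[(b)] If $\widehat G\cong\Z^k$, then $G\cong\T^k$ as topological groups.
  This is a case of Pontryagin duality \cite[Section 1.7]{Rudin}.
\item[(c)] A continuous map $u\colon\T^n\to\T$ induces a homomorphism
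  $u_*\in\Hom(\Z^n,\Z)$ of fundamental groups, and $(u+v)_*=u_*+v_*$. If
  $u_*=0$, then $u=h\bmod 1$ for some continuous $h\colon\T^n\to\R$, by the
  lifting criterion \cite[Proposition 1.33]{Hatcher}.
\end{itemize}

\subsection{Minimal equicontinuous factors of toral flows}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
  By (a), we may write the factor map onto the MEF as $\pi\colon\T^n\to G$,
  where $\pi\circ f=\pi+a$ and $\Z a$ is dense in $G$. We claim that the
  homomorphism
  \[
    \widehat G\to\Hom(\Z^n,\Z)\cong\Z^n,\qquad \chi\mapsto(\chi\circ\pi)_*,
  \]
  is injective. If $\chi$ lies in its kernel, then (c) gives a continuous
  $h\colon\T^n\to\R$ with $\chi\circ\pi=h\bmod1$. The continuous function
  $h\circ f-h$ is everywhere congruent to $\chi(a)$ modulo $1$, so it is
  constant on the connected space $\T^n$. It is non-positive at a maximum point
  of $h$ and non-negative at a minimum point, so the constant is $0$. Hence
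  $\chi(a)=0$, and $\chi=0$ by density of $\Z a$.

  As a subgroup of $\Z^n$, the group $\widehat G$ is thus isomorphic to $\Z^k$
  for some $0\leq k\leq n$, and (b) yields $G\cong\T^k$.
\end{proof}

\end{document}
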